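\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\scheme}{\mathcal{S}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\nodes}{\mathit{nodes}}
\newcommand{\prob}{\mathit{prob}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\price}{\mathit{price}}
\newcommand{\paid}{\mathit{paid}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Extend}{\textsc{Extend}}

\begin{document}

\title{Near-Optimal Search Schemes and Instance-Optimal Approximate String Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Search schemes, introduced by Kucherov, Salikhov and Tsur, specify how to find a
pattern with $k$ errors in a text index. We determine how efficient they can be.
For mismatches and a random text of length $n$ over $\sigma$ letters, we give a
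formula for the cost of the best scheme, together with an explicit scheme and
partition that attain it. Both are accurate within a factor $O(\sigma k^2)$, for
all text and pattern lengths. We then remove the assumption on the text. We give
one deterministic algorithm, working on an FM-index under Hamming or edit
distance, whose running time on \emph{every} text and pattern is
$(m+\OPT)\cdot(\sigma k\log n)^{O(1)}$. Here $m$ is the pattern length and $\OPT$
is the cost of the best search scheme, seed filter or combination of the two,
chosen with full knowledge of that text and pattern.
\end{abstract}

\section{Introduction}

In indexed approximate string matching, a text $T$ of length $n$ is preprocessed
so that one can quickly find the substrings within distance $k$ of a query
pattern $P$ of length $m$. Its most prominent application is the mapping of
sequencing reads to a genome.

Worst-case solutions are exponential in $k$. The errata trees of Cole, Gottlieb
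and Lewenstein~\cite{CGL04} have a factor $\log^k n$ in both space and query
time. For mismatches, their space has recently been reduced by Kociumaka and
Radoszewski~\cite{KR26} and, at the price of slower queries, by Bibbens, Borevitz
and McCauley~\cite{BBM26}. There is evidence that an exponential dependence on
$k$ cannot be avoided~\cite{CFS19}.

Practical programs instead keep an index for exact matching, usually an
FM-index~\cite{FM05}, and query it with carefully chosen strings. They may look
up pieces of the pattern and verify the hits (\emph{filtration}), enumerate
variants of the pattern letter by letter (\emph{backtracking}), or do
both~\cite{Myers94,NB00,KN07}. Their speed depends on the choice of the strings,
and different choices can be exponentially far apart. The basic question about
this approach is therefore which strings to ask for.

Kucherov, Salikhov and Tsur~\cite{KST16}, generalizing an algorithm of Lam et
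al.~\cite{Lam09}, made this question precise. They defined \emph{search schemes}
for bidirectional indexes and measured a scheme by the expected number of strings
it enumerates on a random text. They showed how to optimize the partition of the
pattern for a given scheme, and left open the design of optimal schemes, in
particular the joint design of a scheme and its partition. Kianfar et
al.~\cite{Kianfar17} treated small $k$ by integer programming, with the partition
and the number of searches prescribed. Renders et al.~\cite{RDRF24} and Gottlieb
and Reinert~\cite{GR25} reached larger $k$ by integer programming and by
heuristics. Other work adapts the search to the actual text and pattern, by
choosing the partition at query time~\cite{RMF21}, by switching to verification
when few hits remain~\cite{RDF22}, or by selecting the $k+1$ rarest disjoint
exact seeds~\cite{Xin16}. To our knowledge, none of these methods comes with a
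guarantee relative to the unrestricted optimum, and no general lower bound on
that optimum was known.

In this paper we answer the question up to polynomial factors, first in the model
of~\cite{KST16} and then for all inputs. Section~\ref{sec:defs} recalls search
schemes and defines the cost $\OPT$ of the best \emph{filter} for a given text
and pattern, a benchmark that covers filtration, backtracking and their adaptive
combinations. In Section~\ref{sec:random} we show that the optimal cost of a
$k$-mismatch scheme on a random text is governed by the number of
\emph{periodic} error vectors. We construct, for all values of the parameters, a
scheme with parts of two alternating sizes that is within a factor $27\sigma k^2$
of every scheme with every partition (Theorem~\ref{thm:scheme}).
Section~\ref{sec:any} contains our main result, an algorithm that runs in time
$(m+\OPT)(\sigma k\log n)^{O(1)}$ on every input, for Hamming and for edit
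distance (Theorem~\ref{thm:main}). It does not know the best filter, whose size
may be exponential in $k$, and builds a comparable one during the query. Finally,
Section~\ref{sec:cases} derives the exact growth rate of the optimum in the two
standard regimes and compares our lower bound with the schemes of~\cite{KST16}.
These guarantees are relative to the best strategy for the input. They do not
improve the worst-case bounds cited above.

Several of our tools come from elsewhere. Counting periodic words is the
classical way to bound the size of an unavoidable set of words~\cite{CHP04}. The
payments in Section~\ref{sec:pay} are the primal-dual method of Bar-Yehuda and
Even~\cite{BE81}, applied to an implicit hitting set problem in the sense
of~\cite{CKMV11}. Competing with the smallest certificate of an instance, by
repeatedly probing a point that is not yet excluded and by using dyadic
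intervals, follows work on database joins~\cite{NNRR14,ANRR16}.

\section{Search schemes and filters}\label{sec:defs}

The alphabet is $\{0,\ldots,\sigma-1\}$. We assume $2\le\sigma\le n$ and
$1\le k<m\le n+k$. Positions start at $0$, and $P[i..j)$ is the substring of $P$
from position $i$ to position $j-1$. The distance $d$ is either the Hamming
distance, taken to be infinite for strings of different lengths, or the edit
distance. A \emph{neighbor} is a string $Q$ with $d(P,Q)\le k$. The task is to
report all positions of $T$ at which a neighbor starts. We write $\occ(w)$ for
the number of occurrences of a string $w$ in $T$.

\paragraph{Search schemes.}
A bidirectional index can extend a string by one letter on either side and tell
whether the result occurs in $T$. We call this a \emph{step}. Suppose that $P$ is
partitioned into parts. A \emph{search}~\cite{KST16} is a triple $(\pi,L,U)$,
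where $\pi$ is an order of the parts in which every part after the first is
adjacent to those before it. While the $i$-th part in this order is read, the
number of errors made so far must lie between $L[i]$ and $U[i]$. After $l$
letters, the positions read form an interval of length $l$, the \emph{window} of
depth $l$.

For Hamming distance, write a neighbor as $P+e$, where $e\in\mathbb{Z}_\sigma^m$
is an \emph{error vector} with at most $k$ nonzero entries. A search is a trie
whose nodes of depth $l$ are the permitted assignments of error values to the
window of depth $l$. It \emph{covers} $e$ if the restrictions of $e$ to all its
windows are nodes. A \emph{scheme} $\scheme$ is a partition together with a set
of searches that covers every error vector. As in~\cite{KST16}, searches with the
same order $\pi$ are merged into one trie. A node is \emph{enumerated} if its
string occurs in $T$.

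Let $\nodes_l$ be the total number of nodes of depth $l$, and let $\prob_l$ be
the probability that a random string of length $l$ occurs in a random text of
length $n$. Here and below, random strings have independent uniform letters. If
$P$ is random, so is the string of every node. Hence the expected number of
enumerated nodes for random $T$ and $P$ is
\begin{equation}\label{eq:cost}
\cost(\scheme)=\sum_{l=1}^m \nodes_l\cdot\prob_l .
\end{equation}
This is the measure of~\cite{KST16}.

For edit distance, all we need to know about a scheme is the following. For each
neighbor $Q$, some search would build $Q$ step by step if no step failed, and it
would start at an offset of $Q$ that is within $k$ of the position of $P$ at
which this search begins.

\paragraph{Filters.}
A \emph{seed} is a pair $(p,w)$ of an offset $p\ge0$ and a nonempty string $w$.
A string $Q$ \emph{contains} the seed if $Q[p..p+|w|)=w$. A \emph{filter} is a
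set $F$ of seeds such that every neighbor contains a seed of $F$. Given a filter,
one solves the problem by looking up each seed and verifying each of its hits.
Accordingly, we define
\[
\OPT=\OPT(T,P,k)=\min_{F}\ \sum_{(p,w)\in F}\bigl(1+\occ(w)\bigr),
\]
where $F$ ranges over all filters. Seeds may have any lengths, may overlap, and
may differ from the pattern. Nothing is charged for finding or describing $F$.

This benchmark includes search schemes. We allow a search to abandon a branch at
any nonempty string, provided that it locates and verifies all occurrences of
that string. Occurrences of complete neighbors are also located.

\begin{lemma}\label{lem:benchmark}
Suppose that a scheme, possibly chosen with full knowledge of $T$ and $P$, makes
$s$ steps and locates $o$ positions. Then $\OPT\le s+o$ for Hamming distance, and
$\OPT\le(2k+1)(s+o)$ for edit distance.
\end{lemma}
\begin{proof}
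Collect the strings produced by failed steps and the strings whose occurrences
were located. The sum of $1+\occ(w)$ over this collection is at most $s+o$. For
a neighbor $Q$, follow a search that would build $Q$. It stops at a substring $w$
of $Q$ that belongs to the collection. For Hamming distance, the offset of $w$ in
$Q$ is the start of the current window. For edit distance, the starting position
of the search and the number of its left extensions determine this offset up to
$2k+1$ choices. Attaching these offsets to the collected strings gives a filter.
\end{proof}

Each enumerated string of a search gives rise to at most $\sigma$ steps, so
counting steps and counting enumerated strings agree up to this factor.

At the loss of a factor $O(m)$, the benchmark also covers algorithms that have no
structure at all. Consider an algorithm that learns about the text only by asking
whether given strings occur in it, and that always lists correctly the neighbors
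that occur, also in texts made of several sequences. Suppose that it asks $s$
questions on $T$. Every absent neighbor $Q$ has a substring that was asked and
found absent, since otherwise adding $Q$ to the text as a new sequence would
change no answer. These absent strings, at all offsets, form a filter together
with the neighbors that occur. Thus $\OPT\le(m+k)s+2o$, where $o$ is the total
number of occurrences of neighbors.

\section{Optimal schemes for random texts}\label{sec:random}

In this section $d$ is the Hamming distance. We first bound every level of every
scheme from below, and then build a scheme whose levels can be charged to these
bounds.

\subsection{A lower bound}

An error vector $e$ is \emph{$l$-periodic} if $e[i]=e[i+l]$ whenever both entries
exist. Let $V_l$ be the number of $l$-periodic error vectors. Write $m=cl+r$ with
$0\le r<l$. The positions of the pattern fall into $l$ residue classes modulo
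$l$, of which $r$ have size $c+1$ and $l-r$ have size $c$. A periodic vector
assigns one value to each class, and therefore
\begin{equation}\label{eq:V}
V_l=\sum_{\substack{a,b\ge0\\ (c+1)a+cb\le k}}
\binom{r}{a}\binom{l-r}{b}(\sigma-1)^{a+b}.
\end{equation}

\begin{lemma}\label{lem:lower}
Every scheme has $\nodes_l\ge V_l$ for all $1\le l\le m$. Consequently,
$\cost(\scheme)\ge\Lambda$, where $\Lambda=\sum_{l=1}^m V_l\cdot\prob_l$.
\end{lemma}
\begin{proof}
Every $l$-periodic error vector is covered, so it passes through a node of depth
$l$. A window of length $l$ meets every residue class. Hence the node determines
the vector.
\end{proof}

Let
\[
N=\min\bigl(m,\lfloor\log_\sigma n\rfloor\bigr),\qquad W=\sum_{l=1}^N V_l .
\]

\begin{lemma}\label{lem:prob}
We have $\prob_l\le n/\sigma^l$ for every $l$, and $\prob_l\ge1/3$ for $l\le N$.
\end{lemma}
\begin{proof}
The first bound is the union bound. For the second, let $X$ be the number of
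occurrences of the random string, and let $\lambda=E[X]=(n-l+1)/\sigma^l$. Since
$l\le\log_2 n\le n/2+1$ and $\sigma^l\le n$, we have $\lambda\ge1/2$. The
substrings of length $l$ at two different positions of $T$ are equal with
probability $\sigma^{-l}$, even if they overlap. Hence both equal the random
string with probability $\sigma^{-2l}$, and $E[X^2]\le\lambda+\lambda^2$. It
follows that $\Pr[X>0]\ge\lambda^2/E[X^2]\ge\lambda/(1+\lambda)\ge1/3$.
\end{proof}

\subsection{The scheme}

We now define a scheme $\scheme^*$. All its $L$-strings consist of zeros. From
here on, write $m=cN+r$ with $0\le r<N$.

If $c>k$, the first $k+1$ parts have length $N$, and the rest of the pattern is
one more part. For each of the first $k+1$ parts, there is a search that starts
with this part and has $U=(0,k,\ldots,k)$. One of these parts has no error, so
every error vector is covered.

Suppose that $c\le k$. We use the partition
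\[
P=A_0B_1A_1B_2\cdots B_cA_c,\qquad |A_i|=r,\quad |B_i|=N-r .
\]
There are $2c$ pairs of adjacent parts, $A_{i-1}B_i$ and $B_iA_i$ for
$1\le i\le c$, and each has length $N$. For each pair we fix one order that reads
its $A$-part, then its $B$-part, and then the rest of the pattern. With this
order we take the searches
\[
U=\Bigl(a,\ \Bigl\lfloor\frac{k-a}{c}\Bigr\rfloor,\ k,\ldots,k\Bigr),
\qquad 0\le a\le\frac{k}{c+1},
\]
merged into one trie. If $r=0$, the $A$-parts are empty and are skipped.

For example, let $m=36$, $N=16$ and $k=4$. The parts have lengths $4,12,4,12,4$.
We can take the orders $12345$, $32145$, $34521$ and $54321$, each with the two
$U$-strings $02444$ and $11444$.

\begin{lemma}\label{lem:cover}
Let $c\le k$. Then $\scheme^*$ covers every error vector. Moreover, a node of
depth at most $N$ that has $a$ errors in its $A$-part and $b$ errors in its
$B$-part satisfies $(c+1)a+cb\le k$.
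\end{lemma}
\begin{proof}
Let an error vector have $a_i$ errors in $A_i$ and $b_i$ errors in $B_i$. We have
\begin{multline*}
\sum_{i=1}^c\Bigl[(c+1-i)\bigl((c+1)a_{i-1}+cb_i\bigr)
 +i\bigl((c+1)a_i+cb_i\bigr)\Bigr]\\
=c(c+1)\Bigl(\sum_{i=0}^c a_i+\sum_{i=1}^c b_i\Bigr)\le c(c+1)k,
\end{multline*}
because every $a_i$ and every $b_i$ has coefficient $c(c+1)$ on the left. The
multipliers $c+1-i$ and $i$ are positive and sum to $c(c+1)$. So some pair has
$a$ errors in its $A$-part and $b$ errors in its $B$-part with $(c+1)a+cb\le k$.
This inequality says that $a+b\le(k-a)/c$, so the search of this pair with
parameter $a$ covers the vector.

Conversely, take a node of depth at most $N$ in the search with parameter $a'$.
It has $a\le a'$. It also has $a+b\le(k-a')/c$, which in the $A$-part follows
from $a'\le(k-a')/c$. Hence $c(a+b)+a\le k$.
\end{proof}

\subsection{Analysis of the scheme}

By Lemma~\ref{lem:cover} and~(\ref{eq:V}), each trie has at most $V_N$ nodes of
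depth $N$. The lower levels need more care, since their total size may be much
larger than $V_N$. It is for their sake that the $A$-part is read first.

\begin{lemma}\label{lem:levels}
Let $c\le k$ and $0\le t<N$. Each trie of $\scheme^*$ has at most $V_l$ nodes of
depth $N-t$, where $l=N-\lfloor t/(c+2)\rfloor$.
\end{lemma}
\begin{proof}
Let $g_j$ be the number of residue classes modulo $l$ that have size at most $j$.
If $m\le jl$ then $g_j=l$, and if $jl<m<(j+1)l$ then $g_j=(j+1)l-m$. In all
cases, $g_j\ge\min(l,(j+1)l-m)$. Put $\beta=N-r=(c+1)N-m$ and $u=N-l$. Since
$(c+2)u\le t$, we obtain
\begin{align*}
g_c&\ge\min\bigl(l,\ \beta-(c+1)u\bigr)\ge\beta-t,\\
g_{c+1}&\ge\min\bigl(l,\ N+\beta-(c+2)u\bigr)\ge N-t .
\end{align*}
The window of depth $N-t$ has $N-t$ positions, of which $\max(0,\beta-t)$ are in
the $B$-part. We can therefore assign distinct classes to the positions of the
window, so that positions of the $B$-part get classes of size at most $c$ and
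positions of the $A$-part get classes of size at most $c+1$.

Given a node, copy its error value at each position to the whole assigned class,
and put zeros in the other classes. The result is $l$-periodic, and by
Lemma~\ref{lem:cover} it has at most $k$ nonzero entries. Different nodes give
different vectors.
\end{proof}

\begin{theorem}\label{thm:scheme}
Every $k$-mismatch scheme $\scheme$ has $\cost(\scheme)\ge\Lambda\ge W/3$. The
scheme $\scheme^*$ has at most $2k+1$ parts and satisfies
$\cost(\scheme^*)\le9\sigma k^2\,W$. In particular, $\scheme^*$ is optimal within
a factor $27\sigma k^2$.
\end{theorem}
\begin{proof}
The lower bound follows from Lemmas~\ref{lem:lower} and~\ref{lem:prob}.

For the upper bound, consider first the levels deeper than $N$. They exist only
if $N=\lfloor\log_\sigma n\rfloor$, and then $\prob_{N+t}\le\sigma^{1-t}$. Let
$q_t$ be the probability that a random vector in $\mathbb{Z}_\sigma^t$ has at
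most $k$ nonzero entries. A node of depth $N$ has at most $q_t\sigma^t$
descendants of depth $N+t$. The sum $\sum_{t\ge0}q_t$ is the expected time until
the $(k+1)$-th nonzero entry of a random sequence, which is
$(k+1)\sigma/(\sigma-1)\le2k+2$. As $q_0=1$, the proper descendants of one node
of depth $N$ contribute at most $\sigma\sum_{t\ge1}q_t\le\sigma(2k+1)$
to~(\ref{eq:cost}).

Let $c\le k$. In Lemma~\ref{lem:levels}, each value of $l$ arises from at most
$c+2$ values of $t$. So the first $N$ levels of a trie have at most $(c+2)W$
nodes, and level $N$ has at most $V_N\le W$ nodes. Summing over the $2c$ tries,
\[
\cost(\scheme^*)\le2c\bigl(c+2+\sigma(2k+1)\bigr)W\le6k^2(1+\sigma)W
\le9\sigma k^2\,W .
\]
If $c>k$, the first $N$ levels of each search form a path. Since $W\ge N$, the
cost is at most $(k+1)(N+\sigma(2k+1))\le9\sigma k^2\,W$.
\end{proof}

\section{Optimal search in an arbitrary text}\label{sec:any}

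On texts that are not random, no fixed scheme is close to optimal. For example,
let $\sigma=3$, and let $T$ be a de Bruijn sequence of order $N$ over the letters
$0$ and $1$. Let $m=3N$ and $k=N-1$. Consider the pattern made of $N$ twos
followed by $2N$ zeros, and its reverse. For both patterns $\OPT\le N$ under
Hamming distance, since every neighbor keeps one of the twos. On the other hand,
there are at least $\binom{N}{\lfloor k/3\rfloor}=n^{\Omega(1)}$ binary
$N$-periodic error vectors, and in any scheme they pass through distinct nodes of
depth $N$. The window of such a node misses the twos of at least one of the two
patterns, and for that pattern the node is enumerated. So the scheme enumerates
$n^{\Omega(1)}$ strings for one of them.

We show that an adaptive algorithm can come close to $\OPT$ on all inputs.

\begin{theorem}\label{thm:main}
For Hamming distance and for edit distance, there is a deterministic algorithm
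that, given $P$, $k$ and an FM-index of $T$ of $O(n\log\sigma)$ bits, reports all
occurrences of $P$ with at most $k$ errors in time
\[
\bigl(m+\OPT(T,P,k)\bigr)\cdot(\sigma k\log n)^{O(1)} .
\]
It verifies $O(k^4\log^4 m)\cdot\OPT(T,P,k)$ text positions.
\end{theorem}

The algorithm repeatedly finds a neighbor that its current seeds do not account
for, and adds seeds taken from this neighbor. Two things have to be arranged. A
neighbor has about $m^2/2$ substrings, and we need a much smaller set of
candidates that is nearly as good (Sections~\ref{sec:blocks} and~\ref{sec:pay}).
Also, the next neighbor must be found without going through all the seeds chosen
so far (Section~\ref{sec:find}).

\subsection{Blocks and phrases}\label{sec:blocks}

Let $M$ be the smallest power of two that is at least $m+k$, and let
$h=\log_2M$. A \emph{dyadic interval} is a subinterval of $[0..M)$ of the form
$[j2^i..(j+1)2^i)$. A \emph{block} is a pair $(I,w)$, where $I=[p..q)$ is a
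dyadic interval and $w$ is a string of length $q-p$, such that either $q-p=1$ or
$w=P[p+s..q+s)$ for some $s$ with $|s|\le k$. The two halves of a block of length
at least $2$ are blocks. There are $O((\sigma+k)m)$ blocks, and at most
$\sigma+(2k+1)h$ of them start at a given position.

Let $Q$ be a string of length at most $M$. A block $(I,w)$ is a block \emph{of
$Q$} if $Q[I]=w$. The blocks of $Q$ with maximal intervals partition $Q$. Listed
from left to right, they form the \emph{parsing} of $Q$. The parsing depends only
on the string $Q$ and not on an alignment with $P$. This matters for edit
distance, where one string may have very many alignments.

A \emph{chain} is a sequence of blocks in which every block starts where the
previous one ends, and no two consecutive blocks are the two halves of a block.
Put
\[
K=2(k+1)h,\qquad D=1+(2k+1)h .
\]

\begin{lemma}\label{lem:parsing}
\begin{itemize}
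\item[(i)] The parsings are exactly the chains that start at position $0$.
\item[(ii)] If $Q$ is within distance $k$ of a prefix of $P$, its parsing has at
most $K$ blocks.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{(i)} A parsing is a chain by maximality. Conversely, let a chain start at
$0$ and spell $Q$, and suppose that one of its blocks lies strictly inside a
maximal block $J$ of $Q$. Dyadic intervals are nested or disjoint, so the chain
splits $J$ into at least two dyadic intervals. A shortest one among them has its
sibling in the chain. The union of the two is a dyadic subinterval of $J$, and
hence a block. This contradicts the definition of a chain.

\emph{(ii)} Fix an alignment of $Q$ with the prefix that has at most $k$ errors.
Call a dyadic interval \emph{bad} if it meets $[0..|Q|)$ but is not the interval
of a block of $Q$. A bad interval has length at least $2$. It either extends
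beyond the end of $Q$, or contains an inserted or substituted letter, or has a
deletion between two of its letters. Indeed, otherwise the alignment matches it
exactly to a substring of $P$ shifted by at most $k$. So there are at most $k+1$
bad intervals of each of the $h$ possible lengths. Unless the parsing is the
single block on $[0..M)$, each of its blocks is a half of a bad interval.
\end{proof}

A \emph{phrase} is a nonempty chain. It spells a seed, namely its starting
position and the concatenation of its strings. A string \emph{uses} a phrase if
the phrase is a contiguous subsequence of its parsing. In this case the string
contains the seed spelled by the phrase. By Lemma~\ref{lem:parsing}, a neighbor
uses at most $K^2$ phrases. The next lemma shows that little is lost by
considering phrases only.

\begin{lemma}\label{lem:round}
For every seed $(p,w)$ there is a set of at most $D^2$ phrases, each spelling a
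string that has $w$ as a substring, such that every neighbor containing $(p,w)$
uses one of them.
\end{lemma}
\begin{proof}
For a neighbor $Q$ that contains the seed, take the phrase formed by the blocks
of its parsing that meet $[p..p+|w|)$. We count the phrases that arise in this
way. The first block covers position $p$. Either it consists of the letter
$w[0]$, or it is determined by its length and a shift. This gives at most $D$
possibilities, and the same holds for the last block.

Fix these two blocks, and let $R$ be the interval strictly between them. The
other blocks of the phrase partition $R$. They are therefore the maximal ones
among the blocks of $Q$ that lie in $R$. Since $R\subseteq[p..p+|w|)$, these
blocks are determined by the seed.
\end{proof}

\subsection{Computing a filter}\label{sec:pay}

The \emph{price} of a phrase $\varphi$ that spells a seed $(p,w)$ is
$\price(\varphi)=1+\occ(w)$. The algorithm keeps an amount $\paid(\varphi)$,
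initially zero, for every phrase. A phrase is \emph{closed} if
$\paid(\varphi)=\price(\varphi)$. The algorithm works in rounds.
\begin{enumerate}
\item Find a neighbor $Q$ that uses no closed phrase. If there is none, stop.
\item Compute the prices of the phrases used by $Q$. Let $\delta\ge1$ be the
minimum of $\price(\varphi)-\paid(\varphi)$ over these phrases, and add $\delta$
to $\paid(\varphi)$ for each of them.
\item For each phrase that has just become closed, let $(p,w)$ be its seed and
locate all occurrences of $w$. For an occurrence at position $i\ge p$, check
whether a neighbor starts at position $i-p$ of $T$, and report $i-p$ if so.
\end{enumerate}
The inequality $\paid(\varphi)\le\price(\varphi)$ holds at all times.

\begin{lemma}\label{lem:pay}
The algorithm reports exactly the positions at which neighbors start. It performs
at most $D^2\,\OPT$ rounds. The number of phrases that receive a payment, and the
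number of located occurrences, are both at most $K^2D^2\,\OPT$.
\end{lemma}
\begin{proof}
Let $Z$ be the sum of $\delta$ over the rounds performed up to some moment. Fix
an optimal filter $F$, and for each of its seeds take the phrases given by
Lemma~\ref{lem:round}. A phrase taken for $(p,w)$ has price at most $1+\occ(w)$,
so the phrases taken have total price at most $D^2\,\OPT$. The neighbor of each
round contains a seed of $F$. Hence it uses one of these phrases, and this phrase
receives $\delta$. Payments never exceed prices, so $Z\le D^2\,\OPT$.

The number of rounds is at most $Z$. A round pays $\delta$ to at most $K^2$
phrases, so all payments sum to at most $K^2Z$. This bounds the number of phrases
that are paid. It also bounds the total price of the closed phrases, and hence
the number of located occurrences.

When the algorithm stops, every neighbor uses a closed phrase. If a neighbor
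starts at position $i$ of $T$, the seed $(p,w)$ of such a phrase has a hit at
$i+p$, and so position $i$ was checked.
\end{proof}

\subsection{Finding the next neighbor}\label{sec:find}

We implement the first step of a round by a depth-first search over chains, which
remembers its failures from one round to the next.

A \emph{state} is a pair $(j,e)$, recording that $P[0..j)$ has been consumed with
$e$ errors. A block with string $w$ \emph{leads} from $(j,e)$ to $(j',e')$ if
\[
j\le j'\le m\qquad\text{and}\qquad e'=e+d\bigl(w,P[j..j')\bigr)\le k .
\]
A state is \emph{final} if $j=m$. A nonempty string is a neighbor if and only if
its parsing can lead from $(0,0)$ to a final state. Indeed, an optimal alignment
can be cut at the block boundaries, and alignments of the blocks can be
concatenated. If a chain that covers $[0..q)$ leads from $(0,0)$ to $(j,e)$, then
$|j-q|\le k$. Thus only $(2k+1)(k+1)$ states can accompany a given end position.

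Let $\Phi$ be the set of phrases that have received a payment. It contains all
closed phrases, and it contains every nonempty prefix of each of its members. The
\emph{context} of a nonempty chain $x$ is its longest suffix that belongs to
$\Phi$, or its last block if there is no such suffix. The context of the empty
chain is empty.

We keep a set of \emph{marked} triples $(z,j,e)$, initially empty. Marks are
never removed. Each round calls the following procedure with the empty chain and
the state $(0,0)$.

\medskip
\noindent$\Extend(x,j,e)$:
\begin{enumerate}
\item If $j=m$, end the whole search and return $x$.
\item Let $z$ be the context of $x$. If $(z,j,e)$ is marked, fail.
\item Consider every block $b$ such that $xb$ is a chain starting at position $0$
and no suffix of $xb$ is a closed phrase. For every state $(j',e')$ to which $b$
leads from $(j,e)$, call $\Extend(xb,j',e')$.
\item Mark $(z,j,e)$ and fail.
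\end{enumerate}

\begin{lemma}\label{lem:find}
The search returns the parsing of a neighbor that uses no closed phrase if such a
neighbor exists, and fails otherwise. Over all rounds, the number of calls that
reach line~3 is
\[
O\bigl(k^2\,(K^2D^2\,\OPT+(\sigma+k)m)\bigr).
\]
\end{lemma}
\begin{proof}
A returned chain starts at position $0$, contains no closed phrase and leads to a
final state. By Lemma~\ref{lem:parsing}(i), it is a parsing as required.

For the converse, define a \emph{completion} of $(x,j,e)$ to be a possibly empty
sequence $y$ of blocks such that
\begin{itemize}
\item $xy$ is a chain, which starts at $0$ if $x$ is empty,
\item $y$ can lead from $(j,e)$ to a final state, and
\item no closed phrase contained in $xy$ has its last block in $y$.
\end{itemize}
We claim that if $z$ is the current context of $x$, then $(x,j,e)$ and $(z,j,e)$
have the same completions. This is trivial for empty $x$. Otherwise $x$ and $z$
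have the same last block, so the first two conditions agree. The third could
differ only because of a closed phrase that starts before $z$ and ends in $y$.
The part of this phrase that lies in $x$ would be a suffix of $x$ longer than
$z$, and it would belong to $\Phi$. This contradicts the choice of $z$.

We now show, by induction on time, that neither a marked triple nor the argument
of a failed call has a completion. The set of closed phrases only grows, so a
triple without a completion never acquires one. If a call fails in line~2, its
argument has no completion by the claim. Suppose that it reaches line~4. The
empty sequence is not a completion, as $j\ne m$. The first block of a nonempty
completion would have been tried in line~3, and the remaining blocks would
complete one of the calls that failed there. So $(x,j,e)$ has no completion, and
by the claim neither has the newly marked triple. In particular, if the initial
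call fails, then every neighbor uses a closed phrase.

It remains to count the calls. Consider a call that reaches line~3. Its triple is
unmarked when the call starts. The calls below it cannot mark this triple,
because their contexts end at later positions. So the call either creates a new
mark, or is still active when the search returns. By Lemma~\ref{lem:parsing}(ii),
at most $K+1$ calls are active at any time, and by Lemma~\ref{lem:pay} the calls
of the second kind number at most $(K+1)D^2\,\OPT$. The first component of a mark
is empty, or a single block, or a member of the final set $\Phi$, whose size is
at most $K^2D^2\,\OPT$. It determines an end position, and hence it appears in
$O(k^2)$ marks.
\end{proof}

\subsection{Implementation}

We use three standard facts.
\begin{itemize}
\item An FM-index with sampled text positions takes $O(n\log\sigma)$ bits. It
returns any entry of the suffix array $\mathit{SA}$ or of its inverse
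$\mathit{ISA}$ in time $(\log n)^{O(1)}$~\cite{FM05,NM07}. It also gives the
\emph{range} of each letter, where the range of a string is the interval of ranks
of the suffixes that start with it.
\item From the ranges of $u$ and $v$, the range of $uv$ can be computed with
$O(\log n)$ such accesses~\cite{HHLS06}. Indeed, the values
$\mathit{ISA}[\mathit{SA}[i]+|u|]$ increase as $i$ runs over the range of $u$, so
two binary searches suffice.
\item An \emph{LCE query} asks for the length of the longest common prefix of two
suffixes. With $O(k^2)$ LCE queries and $O(k^2)$ further time, one can compute
the distance of two strings if it is at most $k$, and decide whether one string
is within distance $k$ of a prefix of the other~\cite{LV89}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Section~\ref{sec:pay} with the search of
Section~\ref{sec:find}. Correctness and the number of verified positions follow
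from Lemmas~\ref{lem:pay} and~\ref{lem:find}, since $K$ and $D$ are
$O(k\log m)$. Call an operation \emph{cheap} if it takes time
$(\sigma k\log n)^{O(1)}$.

First, build a suffix array of $P$ with constant-time LCE queries, in time
$O(m\log m)$. Represent a block by its interval and either its letter or its
smallest shift. With LCE queries in $P$, it is cheap to list the blocks that
start at a given position, and to test whether two blocks are the halves of a
block. Compute the ranges of the strings of all blocks, from short to long, each
from the ranges of its halves. This takes $O((\sigma+k)m)$ cheap operations.

Store $\Phi$, the payments and the marks in a trie whose edges are labeled by
blocks. All chains involved have at most $K+1$ blocks, so it is cheap to find a
context, to test the suffixes of a chain for being closed, and to access a mark.
The states to which a block leads are found by at most $2k+1$ distance
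computations between its string and substrings of $P$. Hence a call of $\Extend$
that reaches line~3 is cheap, if we include in its cost lines~1 and~2 of the
calls that it makes.

The price of a phrase is obtained from its range, which takes fewer than $K$
concatenations. So the second step of a round is cheap. Locating an occurrence is
one access to $\mathit{SA}$.

To verify a position we need LCE queries between $P$ and $T$. For a dyadic
interval $I\subseteq[0..m)$, the pair $(I,P[I])$ is a block. We can test whether
$P[I]$ occurs at position $i$ of $T$ by comparing $\mathit{ISA}[i]$ with the
range of this block. To answer an LCE query for $P[j..m)$, split $[j..m)$ into
$O(h)$ dyadic intervals, test them from left to right, and halve repeatedly the
first one that fails. This takes $O(h)$ tests, so a verification is cheap.
Positions reported more than once are removed with a balanced search tree.

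By Lemmas~\ref{lem:pay} and~\ref{lem:find}, the number of cheap operations is
$(m+\OPT)(\sigma k\log n)^{O(1)}$.
\end{proof}

The proof does not use bidirectionality. Together with
Lemma~\ref{lem:benchmark}, it shows that a one-directional index is enough to
match every bidirectional search scheme up to the stated overhead.

\subsection{Random texts revisited}

Theorem~\ref{thm:scheme} concerns schemes that are fixed before the input is
seen. We now show that, on random texts, knowing the input gains little.

\begin{theorem}\label{thm:adaptive}
Let $T$ be random, and let $m\ge N=\lfloor\log_\sigma n\rfloor$. For Hamming
distance and every pattern, $E[\OPT]\le3\sigma k\,V_N$. With probability at least
$1-1/n$, every pattern of length $m$ has $\OPT\ge V_N/(4\sigma N\ln n)$, under
both Hamming and edit distance.
\end{theorem}
\begin{proof}
The nodes of depth $N$ of $\scheme^*$ give a filter. It has at most $2kV_N$
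seeds, and each seed has at most $n/\sigma^N<\sigma$ expected occurrences. This
proves the upper bound.

For the lower bound, let $N'$ be the largest integer with
$\sigma^{N'}\le n/(4N\ln n)$. Then $N'\le N$ and
$\sigma^{N-N'}\le4\sigma N\ln n$. If $N'\le0$, the claim follows from
$V_N\le\sigma^N$ and $\OPT\ge1$. Otherwise, $T$ has at least $n/(2N)$ disjoint
substrings of length $N'$. A given string of length $N'$ is therefore absent with
probability at most $\exp(-n/(2N\sigma^{N'}))\le n^{-2}$. So with probability at
least $1-1/n$, all strings of length $N'$ occur in $T$. Assume that they do.

Consider the $V_N$ strings $P+e$, where $e$ is an $N$-periodic error vector. They
are neighbors under both distances. A seed $(p,w)$ of length $l$ fixes the values
of $e$ on $\min(l,N)$ residue classes, so it is contained in at most
$\sigma^{\max(0,N-l)}$ of these strings. If $l<N'$, then $w$ is a prefix of
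$\sigma^{N'-l}$ strings of length $N'$, and so $\occ(w)\ge\sigma^{N'-l}$. For
every $l$, the seed is thus contained in at most $\sigma^{N-N'}(1+\occ(w))$ of
the $V_N$ strings. Summing over an optimal filter gives
$V_N\le\sigma^{N-N'}\,\OPT$.
\end{proof}

\section{Case studies}\label{sec:cases}

\subsection{Growth of the optimum}

Search schemes are most interesting when the pattern length is a small multiple
of $\log_\sigma n$. Let
\[
H(x)=x\log_\sigma(\sigma-1)-x\log_\sigma x-(1-x)\log_\sigma(1-x)
\]
be the $\sigma$-ary entropy function.

\begin{corollary}\label{cor:growth}
Fix $\sigma$ and a real $\gamma\ge1$. Let $N=\lfloor\log_\sigma n\rfloor$,
$m=\lfloor\gamma N\rfloor$, $c=\lfloor\gamma\rfloor$ and $\theta=\gamma-c$, and
let $n$ tend to infinity.
\begin{itemize}
\item[(i)] For fixed $k$, the optimal cost of a $k$-mismatch scheme is
$\Theta\bigl((\log n)^{1+\lfloor k/c\rfloor}\bigr)$.
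\item[(ii)] For $k=\lfloor\alpha m\rfloor$ with fixed $0<\alpha<1$, the optimal
cost is $n^{\rho+o(1)}$, where $\rho$ is the maximum of
$\theta H(x)+(1-\theta)H(y)$ over all $x,y\in[0,1]$ with
$(c+1)\theta x+c(1-\theta)y\le\alpha\gamma$.
\end{itemize}
\end{corollary}
\begin{proof}
\emph{(i)} By Theorem~\ref{thm:scheme}, the optimum is $\Theta(W)$. For $l\le N$,
all classes modulo $l$ have size at least $c$, so
$V_l=O(N^{\lfloor k/c\rfloor})$. Let $\beta=(c+1)N-m\ge(1-\theta)N$. For
$N-\beta/(2c+2)\le l\le N$, there are $(c+1)l-m\ge\beta/2$ classes of size $c$.
Hence $V_l=\Omega(N^{\lfloor k/c\rfloor})$ for $\Omega(N)$ values of $l$.

\emph{(ii)} The optimum is at least $V_N/3$. Each trie of $\scheme^*$ has at most
$V_N$ nodes on each of its first $N$ levels, so by the proof of
Theorem~\ref{thm:scheme} the optimum is at most $V_N\cdot N^{O(1)}$. The
sum~(\ref{eq:V}) for $l=N$ has $O(N^2)$ terms. By Stirling's formula, the term
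with $a=xr$ and $b=y(N-r)$ equals
$\sigma^{rH(x)+(N-r)H(y)}$ up to a factor $N^{O(1)}$. Since $r/N\to\theta$ and
$k/N\to\alpha\gamma$, the largest term is $n^{\rho+o(1)}$.
\end{proof}

If $\gamma$ is an integer and $\alpha\le1-1/\sigma$, then $\rho=H(\alpha)$. In
this case it is optimal, up to lower-order factors, to cut the pattern into
$\gamma$ equal pieces and search each with its share of the errors. For other
values of $\gamma$, errors in the two kinds of parts carry different weights,
which is why $\scheme^*$ has parts of two sizes. By Theorem~\ref{thm:adaptive},
the exponent $\rho$ cannot be improved by any filter, however it is chosen.

\subsection{Numerical comparison}

The bound $\Lambda$ of Lemma~\ref{lem:lower} has no hidden constants.
Table~\ref{tab:bounds} evaluates it for $\sigma=4$ and $n=4^{16}$, using the
approximation $\prob_l\approx1-e^{-n/\sigma^l}$ of~\cite{KST16}, and compares it
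with the best value reported there for the same parameters. In five of the six
cases, no scheme can improve on that value by more than a factor of about $1.5$,
whatever its number of parts and searches. The scheme $\scheme^*$ itself is not
tuned for constants, and we do not claim that it beats tuned schemes at these
sizes.

\begin{table}[!ht]
\caption{The lower bound $\Lambda$ and the best costs reported in~\cite{KST16},
for $\sigma=4$ and $n=4^{16}$.\label{tab:bounds}}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & $m$ & $\Lambda$ & best in~\cite{KST16} & ratio\\
\hline
2 & 24 & 776 & 939 & 1.2\\
2 & 36 & 107 & 140 & 1.3\\
2 & 48 & 19.6 & 51 & 2.6\\
\hline
3 & 24 & 5353 & 8039 & 1.5\\
3 & 36 & 270 & 416 & 1.5\\
3 & 48 & 133 & 185 & 1.4\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}

For mismatches on random texts, the optimal cost of a search scheme is now known
within a factor that depends only on $k$ and $\sigma$, and an explicit scheme
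attains it. For arbitrary texts and both distances, a single algorithm matches
the best scheme or filter on each input, within a factor polynomial in $k$,
$\sigma$ and $\log n$.

Several questions remain. We do not know whether the factor in
Theorem~\ref{thm:scheme} can be made an absolute constant. For edit distance on
random texts, our algorithm attains the optimal exponent, but we have no formula
for this exponent. Our benchmark concerns contiguous seeds, and it says nothing
about spaced seeds, which need a different index. Finally, the overhead in
Theorem~\ref{thm:main} is a polynomial of rather high degree, and the algorithm
has not been implemented. Reducing this overhead is the main step toward using it
in a read mapper.

\end{document}
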